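\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\X}{\mathbb X}
\newcommand{\I}{\mathbb I}
\newcommand{\U}{\mathbf U}
\newcommand{\tU}{\widetilde{\mathbf U}}
\newcommand{\bi}{\mathbf i}
\newcommand{\bv}{\mathbf v}
\newcommand{\fg}{\mathfrak g}
\newcommand{\co}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
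\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\widetilde{\mathcal T}}
\newcommand{\tH}{\widetilde{\mathcal H}}
\newcommand{\SDH}{\mathcal{SD}\widetilde{\mathcal H}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coh}{coh}

\begin{document}

\title[Twisted quantum loop algebras embed in Hall algebras]
{Twisted quantum loop algebras embed in semi-derived Ringel-Hall algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu and Ruan constructed a homomorphism from the twisted quantum loop algebra of a valued star-shaped graph to the semi-derived Ringel-Hall algebra of a weighted projective line, and expected it to be injective. We prove this in all types, including the wild ones, and over every finite field. The image is the double composition algebra, and injectivity survives every specialization of the central generators. The main step is to show that every nonzero ideal of a twisted quantum loop algebra, at any level, meets the Cartan--Heisenberg subalgebra.
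\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Kapranov \cite{Ka97} found a half of quantum affine $\mathfrak{sl}_2$ inside the Hall algebra of the projective line. Schiffmann \cite{Sch04} passed to weighted projective lines and mapped a half of the quantum loop algebra of any simply-laced star-shaped graph to their Hall algebras. He proved that this map is injective when the graph is of finite or affine type, and conjectured that it is always so \cite[\S4.6]{Sch06}. Dou--Jiang--Xiao \cite{DJX12} extended the map to a surjection from the whole quantum loop algebra onto the double composition algebra. The structure of the latter was studied by Burban--Schiffmann \cite{BS13}.

Recently Lu and Ruan \cite{LR26} allowed the weighted points to have arbitrary degrees. Such a weighted projective line $\X$ over $\mathbb F_q$ determines a valued star-shaped graph, with Kac-Moody algebra $\fg$. Their main theorem gives an algebra homomorphism
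\[
\Omega:\tU_{\bv}(L\fg)\longrightarrow\SDH(\X),\qquad \bv=\sqrt q,
\]
from the twisted quantum loop algebra to the semi-derived Ringel-Hall algebra of Lu--Peng \cite{LP21}.

\subsection{Goal}

In \cite[\S1.4]{LR26}, injectivity of $\Omega$ is announced as future work for $\fg$ of finite or affine type, and is expected for arbitrary $\fg$. A description of the composition subalgebra is also asked for. Our goal is to prove injectivity for all $\fg$ and to identify the image of $\Omega$.

The argument of \cite{Sch04} uses Harder--Narasimhan filtrations and mutations on domestic and tubular lines. We instead study the ideals of the quantum loop algebra, so no knowledge of vector bundles of higher rank is needed.

\subsection{Main results}

Let $\cC$ be the composition subalgebra of the Hall algebra of $\X$, let $\cC^\pm$ be its two copies in $\SDH(\X)$, and let $\cT$ be the subalgebra generated by the acyclic complexes and their inverses; see \S\ref{subsec:hall}.

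\begin{mainthm}\label{thm:A}
For every finite field and every weighted projective line $\X$, with arbitrary weights and degrees, $\Omega$ is injective and
\[
\Omega\big(\tU_{\bv}(L\fg)\big)=\cC^+*\cT*\cC^-\cong\cC\otimes\cT\otimes\cC .
\]
\end{mainthm}

It follows that $\Omega$ stays injective modulo any ideal in the central generators $C$, $C'$, $K_\mu K_\mu'$. In particular the reduced quantum loop algebra embeds in the reduced double Hall algebra, also at zero central charge (Corollary~\ref{cor:spec}). It also follows that $\cC$ is isomorphic to an explicit subalgebra of $\tU_\bv(L\fg)$ (Corollary~\ref{cor:half}). When all degrees are $1$, this is the embedding conjectured by Schiffmann, with the half understood as a subalgebra of the quantum loop algebra.

Injectivity comes from the next theorem. It holds for all the valued graphs of \S\ref{subsec:graphs}, star-shaped or not, and for every $v$ that is not a root of unity.

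\begin{mainthm}\label{thm:B}
Let $\U$ be the quotient of $\tU_v(L\fg)$ in which $C,C'$ are set equal to nonzero scalars $\kappa,\kappa'$, and let $J\ne0$ be a two-sided ideal of $\U$.
\begin{enumerate}
\item $J$ contains a nonzero element of the subalgebra generated by the $H_{\mu,m}$, $K_\mu^{\pm1}$ and $K_\mu'^{\pm1}$.
\item If $\kappa/\kappa'$ is not a root of unity and $v$ is not an algebraic unit, then $J$ contains a nonzero Laurent polynomial in the $K_\mu$ and $K'_\mu$.
\end{enumerate}
\end{mainthm}

The closest results known to us are those of Biswal--Sierra \cite{BiS21} and Petukhov--Sierra \cite{PS26} on ideals in enveloping algebras of affine and loop Lie algebras.

To prove Theorem~\ref{thm:B} we need the positive half to embed in a shuffle algebra (Theorem~\ref{thm:shuffle}). For simply-laced untwisted algebras, that embedding is a theorem of Negu\c t \cite{Ne22}. For twisted algebras, Negu\c t--Wang \cite{NW26} describe the kernel of the shuffle map by relations attached to wheels, and compare them with Drinfeld--Serre relations in finite and affine types. We need the statement for the relations of \cite{LR26} in all types, and we give a short direct proof by commutative algebra. It borrows the skew derivations of \cite{Lu93} and the idea of right-negativity from \cite{FM01}.

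\subsection{Perspectives}

We do not construct a PBW basis in terms of sheaves. Nor do we give defining relations for $\cC$ alone, so we make no claim about the abstractly presented half of \cite{Sch04} in wild type. The existence of $\Omega$ is quoted from \cite{LR26}.

\subsection{Organization}

Section~\ref{sec:prelim} contains the definitions and the properties of $\Omega$ that we use. We prove the shuffle embedding in Section~\ref{sec:shuffle}, Theorem~\ref{thm:B} in Section~\ref{sec:ideals}, and Theorem~\ref{thm:A} in Section~\ref{sec:main}.

\section{Quantum loop algebras and Hall algebras}\label{sec:prelim}

In this section we fix notation. Throughout, $\K$ is a field of characteristic zero and $v\in\K^\times$ is not a root of unity. An algebraic unit is an element $v$ such that both $v$ and $v^{-1}$ are integral over $\Z$.

\subsection{Valued graphs}\label{subsec:graphs}

Consider a finite graph without loops or multiple edges, with vertex set $\I_0$ and adjacency relation $\sim$. Let $d_\mu$ $(\mu\in\I_0)$ be positive integers such that one of $d_\mu,d_\nu$ divides the other whenever $\mu\sim\nu$. Put $d_{\mu\nu}=\max\{d_\mu,d_\nu\}$ and
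\[
c_{\mu\mu}=2,\qquad c_{\mu\nu}=-d_{\mu\nu}/d_\mu\ \text{ if }\mu\sim\nu,\qquad c_{\mu\nu}=0\ \text{ otherwise}.
\]
Then $a_{\mu\nu}=d_\mu c_{\mu\nu}$ is symmetric. Let $\fg$ be the Kac-Moody algebra of $(c_{\mu\nu})$, with simple roots $\alpha_\mu$.

The valued star-shaped graph of type $(p_i,d_i)_{1\le i\le t}$ has a central vertex $\star$ and branches $\star\sim[i,1]\sim\dots\sim[i,p_i-1]$, with $d_\star=1$ and $d_{[i,j]}=d_i$.

Put $v_\mu=v^{d_\mu}$. For $m>0$ set $b_{\mu\nu m}=[kc_{\mu\nu}]_{v_\mu}/k$ if $k=m/d_{\mu\nu}$ is an integer, and $b_{\mu\nu m}=0$ otherwise. Let $\I_m=\{\mu: d_\mu\mid m\}$. Note that $b_{\mu\nu m}=0$ unless $\mu,\nu\in\I_m$, and that $(v_\mu-v_\mu^{-1})b_{\mu\nu m}$ is symmetric in $\mu,\nu$.

\begin{lemma}\label{lem:cartan}
For all but finitely many $m>0$, every principal submatrix of $(b_{\mu\nu m})_{\mu,\nu\in\I_m}$ is invertible. If $v$ is not an algebraic unit, this holds for all $m>0$.
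\end{lemma}

\begin{proof}
For $\mu,\nu\in\I_m$ we have
\[
b_{\mu\nu m}=\frac{d_\mu(v^m-v^{-m})}{m(v_\mu-v_\mu^{-1})}\big(c_{\mu\nu}-(2-v^m-v^{-m})\delta_{\mu\nu}\big).
\]
So invertibility fails only if $2-v^m-v^{-m}$ is an eigenvalue of a principal submatrix of $(c_{\mu\nu})$. The numbers $v^m+v^{-m}$ are pairwise distinct. If one of them is an algebraic integer, then so are $v$ and $v^{-1}$.
\end{proof}

\subsection{Quantum loop algebras}

The $\K$-algebra $\tU=\tU_v(L\fg)$ has generators $X^\pm_{\mu,n}$ $(n\in d_\mu\Z)$, $H_{\mu,n}$ $(0\ne n\in d_\mu\Z)$, and invertible generators $K_\mu,K'_\mu,C,C'$. The elements $C,C'$ are central, and the $K_\mu,K'_\mu$ commute with one another and with all $H_{\nu,n}$. For $m,l>0$ and $b=b_{\mu\nu m}$ we impose
\begin{gather}
[H_{\mu,\pm m},H_{\nu,\pm l}]=0,\qquad
[H_{\mu,m},H_{\nu,-l}]=\delta_{ml}\,b\,\frac{C^m-C'^m}{v_\nu-v_\nu^{-1}},\label{R1}\\
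\begin{aligned}
K_\mu X^\pm_{\nu,n}&=v^{\pm a_{\mu\nu}}X^\pm_{\nu,n}K_\mu,&
K'_\mu X^\pm_{\nu,n}&=v^{\mp a_{\mu\nu}}X^\pm_{\nu,n}K'_\mu,\\
[H_{\mu,m},X^+_{\nu,n}]&=bX^+_{\nu,n+m},&
[H_{\mu,m},X^-_{\nu,n}]&=-bC^mX^-_{\nu,n+m},\\
[H_{\mu,-m},X^+_{\nu,n}]&=bC'^mX^+_{\nu,n-m},&
[H_{\mu,-m},X^-_{\nu,n}]&=-bX^-_{\nu,n-m},
\end{aligned}\label{R2}\\
[X^+_{\mu,k},X^-_{\nu,n}]=\delta_{\mu\nu}\frac{C^{-n}K_\mu\psi_{\mu,k+n}-C'^kK'_\mu\varphi_{\mu,k+n}}{v_\mu-v_\mu^{-1}}.\label{R3}
\end{gather}
Here
\[
\sum_k\psi_{\mu,k}u^k=\exp\Big((v_\mu-v_\mu^{-1})\sum_{m>0}H_{\mu,m}u^m\Big),\quad
\sum_k\varphi_{\mu,-k}u^{k}=\exp\Big((v_\mu^{-1}-v_\mu)\sum_{m>0}H_{\mu,-m}u^m\Big).
\]

For a word $\bi=\mu_1\cdots\mu_n$ in $\I_0$, let $A_\bi=\K[z_1^{\pm d_{\mu_1}},\dots,z_n^{\pm d_{\mu_n}}]$. Define $X^\pm_\bi[f]$ linearly in $f\in A_\bi$ by
$X^\pm_\bi[z_1^{m_1}\cdots z_n^{m_n}]=X^\pm_{\mu_1,m_1}\cdots X^\pm_{\mu_n,m_n}$.
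With $a=a_{\mu\nu}$, $d=d_{\mu\nu}$ and $e=d_\mu$, the remaining relations are
\begin{gather}
[X^\pm_{\mu,k},X^\pm_{\nu,n}]=0\qquad(a=0),\label{R4}\\
X^\pm_{\mu\nu}\big[(z_1^d-v^{\pm a}z_2^d)f(z_1,z_2)\big]=X^\pm_{\nu\mu}\big[(v^{\pm a}z_2^d-z_1^d)f(z_2,z_1)\big]\qquad(a\ne0),\label{R5}\\
X^\pm_{\nu\mu\mu}[F(z_2,z_3,z_1)]-(v^d+v^{-d})X^\pm_{\mu\nu\mu}[F(z_1,z_3,z_2)]+X^\pm_{\mu\mu\nu}[F(z_1,z_2,z_3)]=0.\label{R6}
\end{gather}
In \eqref{R6} we have $\mu\sim\nu$ and $F=P(z_1^{\pm1},z_2^{\pm1})f$, where $f\in A_{\mu\mu\nu}$ is symmetric in $z_1,z_2$ and
\[
P(z_1,z_2)=\frac{v^dz_1^d-v^{-d}z_2^d}{v^ez_1^e-v^{-e}z_2^e}.
\]
For star-shaped graphs this is the algebra of \cite[\S3.3]{LR26}. In the relation between $K'_\mu$ and $X^\pm_{\nu,n}$ we take the sign of \cite[\S5.1]{LR26}, which is the one that holds in the Hall algebra; the sign in \cite[\S3.3]{LR26} is a misprint.

Let $\cF^\pm$ be the free algebra on the $X^\pm_{\mu,n}$, let $\cI^\pm$ be its ideal defined by \eqref{R4}--\eqref{R6}, and put $\U^\pm=\cF^\pm/\cI^\pm$. We grade these by giving $X^\pm_{\mu,n}$ the weight $\alpha_\mu$. Let $\tU^0$ be the algebra on the other generators, defined by the relations that involve only them. The ordered monomials form a basis of $\tU^0$.

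The relations have two symmetries. First, $X^+_{\mu,n}\mapsto X^-_{\mu,-n}$ defines an isomorphism $\U^+\cong\U^-$. Second, there is an anti-isomorphism $\tau:\tU_v(L\fg)\to\tU_{v^{-1}}(L\fg)$ given by
\begin{equation}\label{eq:tau}
X^\pm_{\mu,n}\mapsto X^\mp_{\mu,-n},\qquad H_{\mu,n}\mapsto H_{\mu,-n},\qquad K_\mu\leftrightarrow K'_\mu,\qquad C\leftrightarrow C'.
\end{equation}
It preserves each of the two groups of relations \eqref{R1}--\eqref{R3} and \eqref{R4}--\eqref{R6}.

\subsection{Semi-derived Ringel-Hall algebras}\label{subsec:hall}

We follow \cite[\S\S2, 4]{LR26}. Let $\X$ be the weighted projective line over $\mathbb F_q$ with weights $p_i\ge2$ at closed points $\lambda_i$ of degrees $d_i$, for $1\le i\le t$. Its line bundles are the $\co(l\vec c+\sum_il_i\vec x_i)$ with $l\in\Z$ and $0\le l_i<p_i$. Its exceptional simple sheaves are $S_{ij}=\co(j\vec x_i)/\co((j-1)\vec x_i)$, for $j\in\Z/p_i$. The classes of $\co$ and of the $S_{ij}$ with $1\le j<p_i$, together with $\delta=\widehat{\co(\vec c)}-\widehat\co$, form a basis of $K_0(\coh\X)$.

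Let $\tH(\X)$ be the twisted Ringel-Hall algebra over $\Q(\bv)$. It has two embeddings $R^+:[M]\mapsto[C_M]$ and $R^-:[M]\mapsto[C^*_M]$ in $\SDH(\X)$. The subalgebra $\cT$ is the group algebra with basis $[K_\alpha]*[K^*_\beta]$, for $\alpha,\beta\in K_0(\coh\X)$. By \cite{LP21}, the map
\begin{equation}\label{eq:halltri}
\tH(\X)\otimes\cT\otimes\tH(\X)\longrightarrow\SDH(\X),\qquad x\otimes k\otimes y\mapsto R^+(x)*k*R^-(y),
\end{equation}
is bijective. Conjugation by $[K_\alpha]$ or $[K_\alpha^*]$ rescales $[C_M]$ and $[C^*_M]$. The elements $[K_\delta]$, $[K^*_\delta]$ and $[K_\alpha]*[K^*_\alpha]$ are central. The shift of complexes induces an automorphism exchanging starred and unstarred symbols.

Let $\cB_i$ be the subalgebra generated by $[C_{S_{ij}}]$, $[C^*_{S_{ij}}]$, $[K_{S_{ij}}]^{\pm1}$, $[K^*_{S_{ij}}]^{\pm1}$ for $j\in\Z/p_i$. Let $h_m\in\tH(\X)$, for $m>0$, be the combination of torsion sheaves of class $m\delta$ with $R^+(h_m)=\widehat H_{\star,m}$, as defined in \cite[\S7.2]{LR26}.

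\begin{theorem}[{\cite[Theorem 7.1 and \S6.1]{LR26}}]\label{thm:LR}
For the star-shaped graph of type $(p_i,d_i)$ there is a $\Q(\bv)$-algebra homomorphism $\Omega:\tU_\bv(L\fg)\to\SDH(\X)$ with the following properties.
\begin{enumerate}
\item It sends $K_\star,K_{[i,j]},C$ to $[K_\co],[K_{S_{ij}}],[K_\delta]$, and the primed generators to the corresponding starred elements.
\item It sends $X^+_{\star,l}$, $X^-_{\star,l}$, $X^+_{[i,j],0}$ to nonzero multiples of $[C_{\co(l\vec c)}]$, $[C^*_{\co(-l\vec c)}]$, $[C_{S_{ij}}]$. For $m>0$ it sends $H_{\star,\pm m}$ to $\pm R^\pm(h_m)$, and $H_{[i,j],\pm m}$ into $R^\pm(\tH(\X))$.
\item The generators attached to the $i$-th branch, with $C^{\pm d_i}$ and $C'^{\pm d_i}$, generate a quotient of $\tU_{\bv^{d_i}}(\widehat{\mathfrak{sl}}_{p_i})$. It is mapped onto $\cB_i$, and its Chevalley generators $E_{ij},F_{ij}$ go to nonzero multiples of $[C_{S_{ij}}],[C^*_{S_{ij}}]$.
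\end{enumerate}
\end{theorem}

Extending the definition in \cite{Sch04}, we call the subalgebra $\cC\subset\tH(\X)$ generated by all $[\co(l\vec c)]$, $[S_{ij}]$ and $h_m$ the \emph{composition algebra}. We put $\cC^\pm=R^\pm(\cC)$.

\section{The positive half}\label{sec:shuffle}

In this section we embed each weight space of $\U^+$ in a ring of symmetric Laurent polynomials. We write $X$ for $X^+$.

\subsection{The shuffle map}

Let $\beta=\sum\beta_\mu\alpha_\mu$ with $\beta_\mu\ge0$. Let $\Lambda_\beta$ be the ring of Laurent polynomials in the $z_{\mu,r}^{d_\mu}$ $(1\le r\le\beta_\mu)$ that are symmetric in the variables of each colour $\mu$. For a word $\bi$ of weight $\beta$, identify $z_1,\dots,z_n$ with the $z_{\mu,r}$ by matching colours. Then $A_\bi$ is a finite $\Lambda_\beta$-module. So is $\cF^+_\beta=\bigoplus_\bi A_\bi$, and $\cI^+_\beta$ is a submodule.

Fix a total order on $\I_0$. With $d=d_{\mu\nu}$, put
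\[
\zeta_{\mu\nu}(z,w)=\begin{cases}
(v^{2d}z^d-w^d)/(z^d-w^d)&\text{if }\mu=\nu,\\
\pm(v^{-d}z^d-w^d)&\text{if }\mu\sim\nu,\text{ with sign $+$ exactly when }\mu<\nu,\\
1&\text{otherwise.}
\end{cases}
\]
Then
\begin{equation}\label{eq:g}
g_{\mu\nu}(z,w):=\frac{\zeta_{\mu\nu}(z,w)}{\zeta_{\nu\mu}(w,z)}=\frac{v^{a_{\mu\nu}}z^d-w^d}{z^d-v^{a_{\mu\nu}}w^d}.
\end{equation}
As in \cite{En00,Ne22}, define a $\Lambda_\beta$-linear map
\[
\Upsilon:\cF^+_\beta\to\Lambda_\beta,\qquad X_\bi[f]\mapsto\Sym\Big(f\prod_{r<s}\zeta_{\mu_r\mu_s}(z_r,z_s)\Big),
\]
where $\Sym$ is the sum over the colour-preserving permutations. The simple poles cancel in this sum. The kernel of $\Upsilon$ is a two-sided ideal of $\cF^+$, since $\Upsilon(yy')$ is a symmetrization of $\Upsilon(y)\Upsilon(y')$ times a product of $\zeta$'s.

This kernel contains $\cI^+$. For \eqref{R4} and \eqref{R5} this follows from \eqref{eq:g}. For \eqref{R6}, put $\eta=v^d$. Then
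\begin{gather*}
\zeta_{\nu\mu}(w,z_1)\zeta_{\nu\mu}(w,z_2)-(\eta+\eta^{-1})\zeta_{\mu\nu}(z_1,w)\zeta_{\nu\mu}(w,z_2)+\zeta_{\mu\nu}(z_1,w)\zeta_{\mu\nu}(z_2,w)\\
=(\eta^{-2}-1)\,w^d(\eta^{-1}z_1^d-\eta z_2^d),
\end{gather*}
while $P(z_1,z_2)\zeta_{\mu\mu}(z_1,z_2)=v^e(\eta z_1^d-\eta^{-1}z_2^d)/(z_1^e-z_2^e)$. The product of these two expressions is antisymmetric in $z_1,z_2$, so it is killed by $\Sym$.

\begin{theorem}\label{thm:shuffle}
The induced map $\Upsilon:\U^+_\beta\to\Lambda_\beta$ is injective for every $\beta$.
\end{theorem}

The proof is given in \S\ref{subsec:proofshuffle}. We begin with the standard rank one case.

\begin{lemma}\label{lem:rank1}
Theorem~\ref{thm:shuffle} holds for $\beta=k\alpha_\mu$.
\end{lemma}

\begin{proof}
By \eqref{R5} and induction on $\sum m_r^2$ and on the number of inversions, the monomials $X_{\mu,m_1}\cdots X_{\mu,m_k}$ with $m_1\ge\dots\ge m_k$ span $\U^+_\beta$. Since $v$ is not a root of unity, their images are nonzero multiples of distinct Hall--Littlewood Laurent polynomials with parameter $v_\mu^{-2}$. These are linearly independent \cite[III.1--2]{Mac95}.
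\end{proof}

Define skew derivations of $\cF^+$ by
\[
\partial_\mu(u)X_\bi[f]=\sum_{s:\,\mu_s=\mu}X_{\bi\setminus s}\Big[f|_{z_s=u}\prod_{r<s}g_{\mu_r\mu}(z_r,u)\Big].
\]
Here $\bi\setminus s$ is $\bi$ with its $s$-th letter deleted, and the right side is expanded as a Laurent series in $u^{-1}$. The expansion in powers of $u$ is denoted by $\partial^\circ_\mu(u)$. Sorting the terms of $\Sym$ by the position of the variable $z_{\mu,\beta_\mu}$ gives
\begin{equation}\label{eq:der}
\Upsilon\big(\partial_\mu(u)y\big)=\frac{\Upsilon(y)|_{z_{\mu,\beta_\mu}=u}}{\prod_{z_{\nu,r}}\zeta_{\mu\nu}(u,z_{\nu,r})}\qquad(y\in\cF^+_\beta,\ \beta_\mu>0),
\end{equation}
where the product runs over the variables of $\Lambda_{\beta-\alpha_\mu}$. The same formula holds for $\partial^\circ_\mu(u)$. In particular both operators preserve $\ker\Upsilon$, coefficient by coefficient.

\subsection{Supports}

Fix $\mu$, and consider the right ideal $M_\mu=\sum_nX_{\mu,n}\U^+$. Each $(\U^+/M_\mu)_\beta$ is a finite $\Lambda_\beta$-module. We bound its support, starting in rank two.

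\begin{lemma}\label{lem:rank2}
Let $\nu\sim\mu$ and $d=d_{\mu\nu}$. Let $\bi=\nu\mu\cdots\mu$ have $k\ge1$ letters $\mu$, and name its variables $w,z_1,\dots,z_k$. Put $\ell_r=z_r^d-v^dw^d$. Then $X_\bi[\ell_rf]\in M_\mu$ for all $1\le r\le k$ and $f\in A_\bi$.
\end{lemma}

\begin{proof}
Write $A=A_\bi$ and $e=d_\mu$, and let $\cK=\{f\in A:X_\bi[f]\in M_\mu\}$. This is a subspace of $A$. Let $s_r$ exchange $z_r$ and $z_{r+1}$, and put $\pi_r=z_r^e-v^{2e}z_{r+1}^e$. Relation \eqref{R5} for the pair $\mu,\mu$ gives
\begin{equation}\label{eq:sym}
\pi_r(f+s_rf)\in\cK\qquad(f\in A).
\end{equation}
Relation \eqref{R5} for the pair $\nu,\mu$ gives $\ell_1A\subset\cK$, which is the case $k=1$.

Let $k\ge2$. By induction $\cK$ contains the ideal $\mathfrak a=(\ell_1,\dots,\ell_{k-1})$. Apply \eqref{eq:sym} with $r=k-1$ to $\ell_kf$. Since $s_{k-1}(\ell_kf)\in\mathfrak a$, we obtain
\begin{equation}\label{eq:pi}
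\pi_{k-1}\ell_kA\subset\cK .
\end{equation}

Suppose $k=2$. By \eqref{R6}, $P(z_1,z_2)(f+s_1f)\in\cK$ for all $f$, and so $P\ell_2A\subset\cK$ in the same way. Modulo $\pi_1$ we have
\[
P\equiv\frac{v^{3d}-v^{-d}}{v^{3e}-v^{-e}}\,z_2^{d-e},
\]
which is a unit. Thus $P$ and $\pi_1$ generate the unit ideal, and $\ell_2A\subset\cK$.

Suppose $k\ge3$. Put $s=s_{k-2}$ and $\pi=\pi_{k-2}$, and work in $\bar A=A/\mathfrak a$, on which $s$ acts. There $\pi$ is a unit, because it divides $z_{k-2}^d-v^{2d}z_{k-1}^d=(1-v^{2d})v^dw^d$. By \eqref{eq:pi}, the image $\bar\cK$ of $\cK$ contains the ideal $\mathfrak b=\pi_{k-1}\ell_k\bar A$. For $f\in\mathfrak b$ we have $\pi\cdot sf=\pi(f+sf)-\pi f\in\bar\cK$. Hence $\bar\cK$ also contains the ideal $s\mathfrak b$. As $\pi_{k-1}-s\pi_{k-1}=z_{k-1}^e-z_{k-2}^e$, we get
\[
(z_{k-1}^e-z_{k-2}^e)\,\ell_k\bar A\subset\bar\cK .
\]
Finally, for any $f\in\bar A$,
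\[
2\pi\ell_kf=\pi\big(\ell_kf+s(\ell_kf)\big)+\pi\ell_k(f-sf)\in\bar\cK ,
\]
because $f-sf$ is divisible by $z_{k-1}^e-z_{k-2}^e$. So $\ell_kA\subset\cK$.
\end{proof}

A point of $\operatorname{Spec}\Lambda_\beta$ over $\overline\K$ is a coloured multiset of nonzero values $z_{\nu,r}^{d_\nu}$. Call it \emph{$\mu$-tied} if for every coordinate $z$ of colour $\mu$ there is a coordinate $w$ of some colour $\nu\sim\mu$ with $z^{d_{\mu\nu}}=v^{d_{\mu\nu}}w^{d_{\mu\nu}}$.

\begin{lemma}\label{lem:support}
Every point in the support of $(\U^+/M_\mu)_\beta$ is $\mu$-tied.
\end{lemma}

\begin{proof}
Let $\operatorname{pos}(\bi)$ be the sum of the positions at which $\mu$ occurs in $\bi$. Filter the module by the submodules spanned by the $X_\bi[f]$ with $\operatorname{pos}(\bi)\le n$. The $n$-th subquotient is the sum of the images of the $A_\bi$ with $\operatorname{pos}(\bi)=n$. Fix such a word whose image is nonzero. It does not begin with $\mu$.

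For each position $s$ with $\mu_s=\mu$, let $r<s$ be the last earlier position with $\nu=\mu_r\neq\mu$. Then $\nu\sim\mu$, since otherwise \eqref{R4} would lower $\operatorname{pos}$ and the image would vanish. Apply Lemma~\ref{lem:rank2} to the subword $\mu_r\cdots\mu_s$. It rewrites $X_\bi[(z_s^d-v^dz_r^d)f]$, where $d=d_{\mu\nu}$, in terms of words with smaller $\operatorname{pos}$.

So the image of $A_\bi$ is a quotient of $A_\bi$ modulo the ideal generated by all these $z_s^d-v^dz_r^d$. As $A_\bi$ is finite over $\Lambda_\beta$, its support lies in the image of their common zero set, which consists of $\mu$-tied points.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:shuffle}}\label{subsec:proofshuffle}

We use induction on the height of $\beta\neq0$. Let $N$ be the kernel of $\Upsilon$ on $\U^+_\beta$. By \eqref{eq:der} and the induction hypothesis, the operators $\partial_\mu(u)$ are well defined on $\U^+$ up to the height of $\beta$, and they kill $N$.

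We claim that $N\cap M_\mu=0$ for every $\mu$. It suffices to show that if $k\ge1$ and $y\in N$ lies in $\U^+_{k\alpha_\mu}\U^+$, then $y$ lies in $\U^+_{(k+1)\alpha_\mu}\U^+$. Write $y=\sum_jx_jy_j$ with linearly independent $x_j\in\U^+_{k\alpha_\mu}$. Apply $\partial_\mu(u_1),\dots,\partial_\mu(u_k)$ in turn. A term in which some letter of $x_j$ is not deleted lies in $M_\mu$. Hence \eqref{eq:der} gives
\[
0\equiv\sum_j\frac{\Upsilon(x_j)(u_1,\dots,u_k)}{\prod_{r<s}\zeta_{\mu\mu}(u_r,u_s)}\;y_j\pmod{M_\mu}.
\]
The scalar series here are linearly independent by Lemma~\ref{lem:rank1}. So every $y_j$ lies in $M_\mu$, and the claim follows.

Thus the $\Lambda_\beta$-module $N$ embeds in $(\U^+/M_\mu)_\beta$ for every $\mu$. By Lemma~\ref{lem:support}, a point in its support is $\mu$-tied for every $\mu$. Let $D$ be a common multiple of the $d_\mu$. The $D$-th powers of the coordinates of such a point form a finite nonempty subset of $\overline\K{}^\times$ that is stable under multiplication by $v^{-D}$. This is impossible, as $v$ is not a root of unity. Hence $N$ has empty support, and $N=0$. \qed

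\section{Ideals of quantum loop algebras}\label{sec:ideals}

In this section we prove Theorem~\ref{thm:B}.

\subsection{Triangular decomposition}

Put
\[
\Psi_\mu(u)=K_\mu\sum_{k\ge0}\psi_{\mu,k}u^{-k},\qquad\Phi_\mu(u)=K'_\mu\sum_{k\ge0}\varphi_{\mu,-k}(u/C')^k .
\]
Exponentiating \eqref{R2} gives $X^+_\nu[f(z)]\Psi_\mu(u)=\Psi_\mu(u)X^+_\nu[f(z)g_{\nu\mu}(z,u)]$, expanded in $u^{-1}$. The same formula holds for $\Phi_\mu(u)$, expanded in $u$. Together with \eqref{R3} this gives, for $y\in\cF^+$,
\begin{equation}\label{eq:comm}
(v_\mu-v_\mu^{-1})[y,X^-_{\mu,n}]=\CT_u\Big((u/C)^n\Psi_\mu(u)\,\partial_\mu(u)y-(u/C')^n\Phi_\mu(u)\,\partial^\circ_\mu(u)y\Big),
\end{equation}
where $\CT_u$ is the constant term. For fixed $y$, the second summand contributes nothing when $n\gg0$.

The next statement is proved in other normalizations in \cite{Her05,CJKT20}. We include a proof for ours.

\begin{proposition}\label{prop:tri}
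Multiplication $\U^-\otimes\tU^0\otimes\U^+\to\tU$ is bijective.
\end{proposition}

\begin{proof}
Let $\widehat\U$ be the algebra obtained by omitting \eqref{R4}--\eqref{R6}. Its relations move each $X^-$ to the left, move each $X^+$ to the right, and order the other generators. The only overlaps that need a computation are $X^+_{\mu,k}H_{\nu,\pm m}X^-_{\mu,n}$. They are resolved by the following consequences of \eqref{R1}, for $m>0$:
\[
[H_{\nu,m},\varphi_{\mu,l}]=-b_{\nu\mu m}(C^m-C'^m)\varphi_{\mu,l+m},\qquad
[H_{\nu,-m},\psi_{\mu,l}]=-b_{\nu\mu m}(C^m-C'^m)\psi_{\mu,l-m}.
\]
By the diamond lemma \cite{Ber78}, $\widehat\U=\cF^-\otimes\tU^0\otimes\cF^+$.

Formula \eqref{eq:comm} holds in $\widehat\U$. By Theorem~\ref{thm:shuffle}, $\cI^+=\ker\Upsilon$, so $\cI^+$ is preserved by $\partial_\mu(u)$ and $\partial^\circ_\mu(u)$. Also, $\ad H_{\mu,m}$ acts on $\cF^+_\beta$ through $\Lambda_\beta[C']$. It follows that the left ideal $\cF^-\otimes\tU^0\otimes\cI^+$ is two-sided. By \eqref{eq:tau}, so is $\cI^-\otimes\tU^0\otimes\cF^+$. The quotient of $\widehat\U$ by their sum is $\tU$.
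\end{proof}

For the rest of this section, $\U$ and $J$ are as in Theorem~\ref{thm:B}, and $\U^0$ is the corresponding quotient of $\tU^0$. Thus
\[
\U=\bigoplus_{\gamma,\beta}V_{\gamma,\beta},\qquad V_{\gamma,\beta}=\U^-_\gamma\otimes\U^0\otimes\U^+_\beta .
\]
Let $\Lambda_\gamma$ act on $\U^-_\gamma$ by $h\cdot X^-_\bi[f]=X^-_\bi[hf]$. On this side we call the variables $w_{\mu,r}$. By Theorem~\ref{thm:shuffle} and the isomorphism $\U^+\cong\U^-$, we may identify $V_{\gamma,\beta}$ with a two-sided ideal of the ring
\[
\cR_{\gamma,\beta}=\Lambda_\gamma\otimes\U^0\otimes\Lambda_\beta .
\]
This ring is a domain, because its associated graded ring for the degree in the $H_{\mu,m}$ is a commutative domain. We write $\bullet$ for its product, which is not the product of $\U$.

\subsection{Homogeneous elements of an ideal}

The next lemma is a variant of the fact that supersymmetric polynomials contain the multiples of a resultant.

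\begin{lemma}\label{lem:conductor}
Let $k=r+s$, let $B=\K[y_1,\dots,y_k]^{S_r\times S_s}$, and put
\[
D_m=y_1^m+\dots+y_r^m-y_{r+1}^m-\dots-y_k^m .
\]
For every $N\ge0$, the subalgebra $B_N$ generated by the $D_m$ with $m>N$ contains a nonzero ideal of $B$.
\end{lemma}

\begin{proof}
Let $S$ be the ring of fully symmetric polynomials and $\Delta$ the Vandermonde determinant. For $m_1,\dots,m_k>N$ we have
\[
\det(D_{m_i+j-1})_{i,j=1}^k=\pm\Delta\det(y_j^{m_i})_{i,j=1}^k .
\]
These elements span $\phi S$, where $\phi=(y_1\cdots y_k)^{N+1}\Delta^2$. Hence $\phi B'\subset B_N$, where $B'$ is the algebra generated by $S$ and $B_N$.

The stabilizer of $D_{N+1}$ in $S_k$ is $S_r\times S_s$. By Galois theory, $B'$ and $B$ have the same field of fractions. Since $B$ is a finite $S$-module, $\phi'B\subset B'$ for some nonzero $\phi'\in B'$. Then $\phi\phi'B\subset B_N$.
\end{proof}

\begin{lemma}\label{lem:pure}
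\begin{enumerate}
\item $J\cap V_{\gamma,\beta}\ne0$ for some $\gamma,\beta$.
\item If $J\cap V_{\gamma,\beta}\ne0$, then it contains a nonzero two-sided ideal of $\cR_{\gamma,\beta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0\ne x\in J$. Choose $N$ such that the $\U^0$-factors of $x$ involve only $H_{\mu,m}$ with $|m|\le N$, and such that Lemma~\ref{lem:cartan} applies to all $m>N$. Let $V^N\subset\U$ be the subspace of all elements with this property of $x$.

Let $|m|>N$ and $\mu\in\I_{|m|}$. By \eqref{R2} and Lemma~\ref{lem:cartan}, there is a linear combination $\Theta_{\mu,m}$ of the $H_{\nu,m}$ such that $\ad\Theta_{\mu,m}$ acts on each $V^N\cap V_{\gamma,\beta}$ as multiplication by
\begin{equation}\label{eq:theta}
\sum_rz_{\mu,r}^m-\sum_r(\kappa w_{\mu,r})^m\quad(m>0),\qquad
\sum_r(z_{\mu,r}/\kappa')^m-\sum_rw_{\mu,r}^m\quad(m<0).
\end{equation}
These operators commute and preserve $J\cap V^N$.

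(1) Let $\mathcal P$ be the polynomial ring on the symbols $\Theta_{\mu,m}$ with $m>N$. The kernel $\mathfrak p_{\gamma,\beta}$ of the map $\mathcal P\to\Lambda_\gamma\otimes\Lambda_\beta$ given by \eqref{eq:theta} is prime.

These primes are pairwise distinct. Indeed, if two coincide, the two sets of variables can be embedded in one field so that the sums \eqref{eq:theta} agree for all $m>N$. Sequences $(y^k)_{k\gg0}$ with distinct $y\ne0$ are linearly independent. So for each $\mu$ the numbers of positive terms agree, and so do the numbers of negative terms.

Among the nonzero components $x_{\gamma,\beta}$ of $x$, choose one whose prime is minimal under inclusion. The product of the primes of the other components is not contained in $\mathfrak p_{\gamma,\beta}$. So some $f\in\mathcal P\setminus\mathfrak p_{\gamma,\beta}$ kills all the other components. Then $fx=fx_{\gamma,\beta}$ lies in $J$, and it is nonzero because $\cR_{\gamma,\beta}$ is a domain.

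(2) Now take $x\in V_{\gamma,\beta}$, and put $\Lambda=\Lambda_\gamma\otimes\Lambda_\beta$. Let $\Lambda^+$ and $\Lambda^-$ be the subrings of polynomials in the variables and in their inverses. Apply Lemma~\ref{lem:conductor} to each colour and to each sign of $m$. The elements \eqref{eq:theta} then generate an algebra containing $\phi_+\Lambda^+$ and $\phi_-\Lambda^-$ for some $\phi_\pm\ne0$. Since $\Lambda=\Lambda^+\Lambda^-$, we get $\Lambda\bullet x'\subset J$, where $x'=\phi_+\phi_-\bullet x\neq0$.

By \eqref{R2}, left multiplication by $h\in\U^0$ in $\U$ acts on $V_{\gamma,\beta}$ as $y\mapsto\lambda(h)\bullet y$. Here $\lambda$ is the $\Lambda$-linear automorphism of $\cR_{\gamma,\beta}$ that rescales the $K_\mu,K_\mu'$ and translates each $H_{\mu,m}$ by an element of $\Lambda_\gamma$. Similarly, right multiplication acts as $y\mapsto y\bullet\lambda'(h)$ for a $\Lambda$-linear automorphism $\lambda'$. Each of $\lambda(\U^0)$ and $\lambda'(\U^0)$ spans $\cR_{\gamma,\beta}$ over $\Lambda$. Hence $J\supset\cR_{\gamma,\beta}\bullet x'\bullet\cR_{\gamma,\beta}$.
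\end{proof}

\subsection{Lowering the weight}

We now cancel the leading part of a right multiplication by $X^-$ against a left multiplication, so that only a commutator remains.

\begin{proposition}\label{prop:descent}
If $J\cap V_{\gamma,\beta}\ne0$ and $\beta_\mu>0$, then $J\cap V_{\gamma,\beta-\alpha_\mu}\ne0$.
\end{proposition}

\begin{proof}
Put $e=d_\mu$ and $\cR=\cR_{\gamma,\beta}$. For $\xi=\sum_n\xi_nt^n\in V_{\gamma,\beta}[t^{\pm e}]$, form the following elements of $\U$:
\[
\mathsf r(\xi)=\sum_n\xi_nX^-_{\mu,n},\qquad\mathsf l(\xi)=\sum_nX^-_{\mu,n}\xi_n .
\]
For $h\in\U^0$, \eqref{R2} gives $hX^-_{\mu,n}=\sum_kX^-_{\mu,n+k}h_k$, where $\sigma(h)=\sum_kh_kt^k$ defines a $\K[t^{\pm e}]$-linear automorphism $\sigma$ of $\U^0[t^{\pm e}]$. It rescales the $K_\nu,K'_\nu$ and translates $H_{\nu,m}$ by a multiple of $t^m$. Extend $\sigma$ to $\cR[t^{\pm e}]$, fixing $\Lambda_\gamma$ and $\Lambda_\beta$.

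Write $\mathsf r=\mathsf r'+\mathsf r''$, where for $y^\pm\in\U^\pm$,
\[
\mathsf r'(y^-hy^+t^n)=\sum_ky^-X^-_{\mu,n+k}h_ky^+,\qquad
\mathsf r''(y^-hy^+t^n)=y^-h\,[y^+,X^-_{\mu,n}].
\]
By \eqref{eq:comm}, $\mathsf r''$ takes values in $V_{\gamma,\beta-\alpha_\mu}$. Define elements of $\Lambda_\gamma[t^{\pm e}]$ by
\[
G=\prod\big(w_{\nu,r}^{d_{\mu\nu}}-v^{-a_{\mu\nu}}t^{d_{\mu\nu}}\big),\qquad
G'=\prod\big(v^{-a_{\mu\nu}}w_{\nu,r}^{d_{\mu\nu}}-t^{d_{\mu\nu}}\big),
\]
with products over the variables $w_{\nu,r}$ such that $a_{\mu\nu}\ne0$. Moving the new letter through $y^-$ by \eqref{R4} and \eqref{R5}, we get
\begin{equation}\label{eq:cancel}
\mathsf r'(G\bullet\xi)=\mathsf l\big(G'\bullet\sigma(\xi)\big).
\end{equation}

By Lemma~\ref{lem:pure}(2), $J\cap V_{\gamma,\beta}$ contains a nonzero two-sided ideal $\mathfrak A$ of $\cR$. Choose $0\ne x\in\mathfrak A$ and set
\[
\xi=G\bullet x\bullet\sigma^{-1}(x).
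\]
Both $\xi$ and $G'\bullet\sigma(x)\bullet x$ lie in $\mathfrak A[t^{\pm e}]$. Hence \eqref{eq:cancel} shows that, for all $n\in e\Z$,
\[
\mathsf r''(t^n\xi)=\mathsf r(t^n\xi)-\mathsf l\big(t^nG'\bullet\sigma(x)\bullet x\big)\in J .
\]
It remains to show that this element is nonzero for large $n$.

By \eqref{eq:comm} and \eqref{eq:der}, for $n\gg0$ we have in $\cR_{\gamma,\beta-\alpha_\mu}$
\begin{equation}\label{eq:low}
(v_\mu-v_\mu^{-1})\,\mathsf r''(t^n\xi)=\kappa^{-n}\CT_u\big(u^n\,\Xi(u)\bullet\Psi_\mu(u)\big),\qquad
\Xi(u)=\frac{\xi|_{z_{\mu,\beta_\mu}=u,\ t=u/\kappa}}{\prod\zeta_{\mu\nu}(u,z_{\nu,r})},
\end{equation}
with $\Xi(u)$ expanded in $u^{-1}$. The substitution in the numerator is a ring homomorphism from $\cR[t^{\pm e}]$ to the domain $\cR_{\gamma,\beta-\alpha_\mu}[u^{\pm e}]$. It is injective on $\cR$, it does not kill $G$, and it intertwines $\sigma$ with an automorphism of the target. So none of the three factors of $\xi$ is killed, and $\Xi(u)\ne0$.

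Let $\Xi_ju^j$ be the leading term of $\Xi(u)$. The coefficients of $\Xi(u)$ involve only the $H_{\nu,m}$ with $|m|\le N$, for some $N$. If $n+j>N$, the constant term in \eqref{eq:low} equals
\[
(v_\mu-v_\mu^{-1})\,\Xi_j\bullet K_\mu H_{\mu,n+j}
\]
plus terms involving only the $H_{\nu,m}$ with $|m|<n+j$. It is therefore nonzero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

(1) By Lemma~\ref{lem:pure}(1) and Proposition~\ref{prop:descent}, $J\cap V_{\gamma,0}\ne0$ for some $\gamma$. By \eqref{eq:tau}, $\tau(J)$ is an ideal of the algebra with parameters $v^{-1},\kappa',\kappa$, and it meets $V_{0,\gamma}$. By Proposition~\ref{prop:descent} again, $\tau(J)$ meets $V_{0,0}$. Hence $J\cap\U^0\ne0$.

(2) Write a nonzero element of $J\cap\U^0$ in ordered monomials. We have $\kappa^m\neq\kappa'^m$ for all $m>0$. By \eqref{R1} and Lemma~\ref{lem:cartan}, each partial derivative $\partial/\partial H_{\mu,m}$ on $\U^0$ is then a linear combination of the operators $\ad H_{\nu,-m}$. So these derivatives preserve $J\cap\U^0$. Differentiating along a monomial of top degree leaves a nonzero Laurent polynomial in the $K_\mu,K_\mu'$. \qed

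\section{The embedding and its image}\label{sec:main}

In this section we prove Theorem~\ref{thm:A}. We take the star-shaped graph of $\X$ and write $\tU=\tU_\bv(L\fg)$.

\subsection{Injectivity}

Let $Z=\Q(\bv)[C^{\pm1},C'^{\pm1}]$, and let $\K$ be its field of fractions. By Proposition~\ref{prop:tri}, $\tU$ is a free $Z$-module. The algebra $\tU\otimes_Z\K$ is the algebra $\U$ of Theorem~\ref{thm:B}, with $\kappa=C$ and $\kappa'=C'$. The ratio $\kappa/\kappa'$ is transcendental, and $\bv^{-1}=q^{-1/2}$ is not an algebraic integer.

Suppose that $\ker\Omega\ne0$. Then $\ker\Omega\otimes_Z\K$ is a nonzero ideal of $\U$. By Theorem~\ref{thm:B}(2), after clearing denominators, $\ker\Omega$ contains a nonzero Laurent polynomial in $K_\mu,K_\mu',C,C'$. But by Theorem~\ref{thm:LR}(1), $\Omega$ maps the ring of such polynomials isomorphically onto $\cT$. This contradiction shows that $\Omega$ is injective.

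\subsection{The image}

The following proposition and \eqref{eq:halltri} complete the proof of Theorem~\ref{thm:A}. When all $d_i=1$, its reduced form is known from \cite{DJX12,BS13}.

\begin{proposition}\label{prop:image}
We have $\Omega(\tU)=\cC^+*\cT*\cC^-$.
\end{proposition}

\begin{proof}
We omit $*$ in products of subspaces. By Theorem~\ref{thm:LR}, the right side is contained in $\Omega(\tU)$. Let $\cD$ be the subalgebra generated by $\cT$, the $\cB_i$ and the $R^\pm(h_m)$. Then $\Omega(\tU)$ is generated by $\cD$ and the $\Omega(X^\pm_{\star,l})$.

\emph{Step 1: $\cD\subset\cC^+\cT\cC^-$.}
For exceptional simple sheaves $S,S'$, the commutator of $[C_S]$ and $[C^*_{S'}]$ lies in $\cT$. Hence $\cB_i\subset\cC^+\cT\cC^-$. By \eqref{eq:halltri} and Theorem~\ref{thm:LR}(2), it follows that $\Omega(H_{[i,j],\pm m})\in\cC^\pm$ for $m>0$.

Let $m\neq0$. By Lemma~\ref{lem:cartan}, we can add to $H_{\star,m}$ a linear combination of the $H_{[i,j],m}$ so that the sum commutes with all generators attached to the branches. Let $Z_m$ be the image of this sum under $\Omega$. Then $Z_m$ commutes with $\cT$ and every $\cB_i$, and $Z_{\pm m}\in\cC^\pm$ for $m>0$. Moreover $[Z_m,Z_n]\in\cT$.

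Thus $\cD$ is generated by $\cT$, by the elements $[C_S],Z_m$ $(m>0)$ of $\cC^+$, and by the elements $[C^*_S],Z_{-m}$ $(m>0)$ of $\cC^-$. Every commutator between the last two families lies in $\cT$. This proves Step 1.

\emph{Step 2: line bundles.}
Let $\cL^\pm$ be the span of the $R^\pm([L])$, for all line bundles $L$. Let $S$ be a simple sheaf supported at $\lambda_i$. Then $\Hom(S,L)=0=\Ext^1(L,S)$. A nonsplit extension of $S$ by $L$ has middle term $L(\vec x_i)$, and a nonzero map $L\to S$ is surjective with kernel $L(-\vec x_i)$. As in \cite[\S8.3]{LR26}, the definition of the product gives scalars $\epsilon_1\neq0$, $\epsilon_2$, $\epsilon_3$ with
\begin{align}
[C_S]*[C_L]&=\epsilon_1[C_L]*[C_S]+\epsilon_2[C_{L(\vec x_i)}],\label{eq:hecke1}\\
[C_L]*[C^*_S]&=[C^*_S]*[C_L]+\epsilon_3[C_{L(-\vec x_i)}]*[K^*_S].\label{eq:hecke2}
\end{align}
Here $\epsilon_2\ne0$ exactly when $S\cong L(\vec x_i)/L$. The scalars do not change when $L$ is twisted by $\vec c$.

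By \eqref{eq:hecke1}, for $L=\co(l\vec c+\sum l_i\vec x_i)$ with $0\le l_i<p_i$, the element $[C_L]$ is obtained from $[C_{\co(l\vec c)}]$ by iterated skew commutators with elements $[C_{S_{ij}}]$, $1\le j<p_i$. The coefficients do not depend on $l$. In particular $\cL^+\subset\cC^+$.

These $[C_{S_{ij}}]$ commute with $Z_m$. By \eqref{R3} they also commute with $Y_n=\Omega(X^-_{\star,n})$. So \eqref{R2} and \eqref{R3} give
\begin{equation}\label{eq:hecke3}
\big[Z_m,[C_L]\big]\in\cT[C_{L(m\vec c)}],\qquad\big[Y_n,[C_L]\big]\in\cD .
\end{equation}
From \eqref{eq:hecke1}--\eqref{eq:hecke3} we obtain $\cD\cL^+=\cL^+\cD$. The shift automorphism preserves $\cD$, so also $\cD\cL^-=\cL^-\cD$ and $\cL^-\subset\cC^-$.

\emph{Step 3: conclusion.}
Let $\cV^\pm\subset\cC^\pm$ be the subalgebra generated by $\cL^\pm$. The space $\cV^+\cD\cV^-$ contains $1$, and it is stable under left multiplication by $\cL^+$ and by $\cD$. It is also stable under left multiplication by $Y_n$, because
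\[
Y_n\cV^+\subset\cV^+Y_n+\cV^+\cD,\qquad Y_n\cD\subset\cD\cL^- .
\]
Therefore $\Omega(\tU)\subset\cV^+\cD\cV^-$, and this lies in $\cC^+\cT\cC^-$ by Step 1.
\end{proof}

\subsection{Consequences}

Let $\mathcal Z\subset\tU$ be the ring of Laurent polynomials in $C$, $C'$ and the $K_\mu K'_\mu$. Its image under $\Omega$ is central in $\SDH(\X)$.

\begin{corollary}\label{cor:spec}
For every ideal $\mathfrak z$ of $\mathcal Z$, the induced homomorphism
\[
\tU/\mathfrak z\tU\longrightarrow\SDH(\X)/\Omega(\mathfrak z)\SDH(\X)
\]
is injective. In particular, the quotient $\U_\bv(L\fg)$ of $\tU$ by $CC'-1$ and all $K_\mu K'_\mu-1$ embeds in the reduced semi-derived Ringel-Hall algebra. This remains true after setting $C=1$ and $[K_\delta]=1$.
\end{corollary}

\begin{proof}
Under \eqref{eq:halltri}, $\mathcal Z$ acts on the middle factor, and $\Omega(\tU)$ corresponds to $\cC\otimes\cT\otimes\cC$. So $\Omega$ is a split injection of $\mathcal Z$-modules, and it stays injective after tensoring with $\mathcal Z/\mathfrak z$.
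\end{proof}

\begin{corollary}\label{cor:half}
The composition algebra $\cC$ is isomorphic to the subalgebra of $\tU_\bv(L\fg)$ generated by the $X^+_{\star,l}$ $(l\in\Z)$, the $H_{\star,m}$ $(m>0)$ and the $E_{ij}$ $(j\in\Z/p_i)$. In particular it depends only on $q$, the weights and the degrees, and not on the positions of the weighted points.
\end{corollary}

\begin{proof}
The injective map $\Omega$ sends these generators to nonzero multiples of the generators of $\cC^+\cong\cC$.
\end{proof}

\end{document}
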